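\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Alg}[1]{\mathrm{Alg}(#1)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cov}{\mathrm{cov}(\mathrm{meagre})}
\newcommand{\wcl}[1]{\overline{#1}^{\,w^*}}

\begin{document}

\title[Primitivity of diagonal ideals]{Linking algebras and the primitivity of diagonal ideals in nest algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1969 Lance asked whether Ringrose's diagonal ideals of a nest algebra are primitive. Orr proved that they are, assuming the continuum hypothesis. We prove that the question is independent of ZFC. Using the linking algebra of a nest homomorphism, we show that the diagonal ideals which do not come from atoms, in all separably acting nest algebras, are either all primitive or all non-primitive. They are primitive if and only if the upper triangular operators act algebraically irreducibly in some irreducible representation of the Calkin algebra. This condition holds if $\cov=\dd$ and fails under filter dichotomy.
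\end{abstract}

\section{Introduction}

The radical of a nest algebra was determined by Ringrose \cite{ring}. To the projections $N$ of a nest $\cl N$ he attached the {\em diagonal ideals}
\begin{align*}
\cl I_N^-&=\{T\in \Alg{\cl N}: \inf_{M<N}\|(N-M)T(N-M)\|=0\}\qquad (N\neq 0),\\
\cl I_N^+&=\{T\in \Alg{\cl N}: \inf_{M>N}\|(M-N)T(M-N)\|=0\}\qquad (N\neq I),
\end{align*}
where $M$ runs through $\cl N$, and he proved that their intersection is the Jacobson radical. The radical is also the intersection of the primitive ideals, and Lance \cite{lance} asked whether the diagonal ideals are themselves primitive; see the account in \cite{orr}.

If $N$ has an immediate predecessor, the quotient by $\cl I_N^-$ consists of all operators on an atom, so this ideal is primitive. The same is true of $\cl I_N^+$ if $N$ has an immediate successor. We call the remaining ones {\em limit diagonal ideals}. The simplest example is the ideal of compact operators in the algebra $\cl T$ of upper triangular operators on $\ell^2$. Orr \cite{orr} proved that the limit diagonal ideals are primitive if the continuum hypothesis holds. This is the closest earlier result, and it leaves open whether an affirmative answer is a theorem of ZFC.

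In the present paper we show that it is not. Let $\cl I$ be any limit diagonal ideal of any nest algebra on a separable Hilbert space. We prove the following:

\smallskip
(i) $\cl I$ is left primitive if and only if it is right primitive, if and only if $\cl T$ acts algebraically irreducibly in some irreducible representation of the Calkin algebra. In particular, the answer depends neither on the nest nor on $\cl I$.

(ii) If $\cov=\dd$, then $\cl I$ is primitive. This hypothesis follows from the continuum hypothesis, from Martin's axiom, and from $\dd=\aleph_1$.

(iii) If filter dichotomy holds, then $\cl I$ is not primitive.

\smallskip
Our starting point is an idea of Eleftherakis \cite{ele}. He replaces a continuous nest homomorphism $\phi$ by its graph $\{M\oplus\phi(M)\}$. The algebra of the graph contains the two given algebras as corners, and properties can be carried from one corner to the other. We use this linking algebra to compare an arbitrary nest algebra with $\cl T$. We cannot ask for $\phi$ to be continuous, since a continuous nest has no continuous homomorphism onto the nest of $\cl T$. However, after dividing by a diagonal ideal, continuity at a single point is enough.

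The paper is arranged as follows. In Section 2 we carry out this reduction to $\cl T$. In Section 3 we prove that every faithful simple module over $\cl T$ modulo the compact operators comes from a pure state of the Calkin algebra, and we identify the pure states which occur. In Section 4 we construct such a state when $\cov=\dd$, and we prove that none exists under filter dichotomy. Section 5 contains examples.

Several ingredients have precedents. Lemma \ref{corner} is known \cite{lrs}, and we claim no novelty for the interval arguments in Lemma \ref{prime} and Example \ref{semisimple}; compare \cite{lance}, \cite{orr}. Pure states with unusual properties were constructed by transfinite recursion in \cite{aw}. The hypothesis $\cov=\dd$ was used by Canjar \cite{canjar} to construct special ultrafilters. Coherence principles for filters were applied to ideals of compact operators by Blass \cite{blass2}, and consistency results excluding finitely additive analogues of $Q$-points appear in \cite{amps}.

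\medskip

We now fix our terminology, referring to \cite{dav} for nest algebras and to \cite{handbook} for set theory.

If $\cl L$ is a set of projections on a Hilbert space $H$, then
$$\Alg{\cl L}=\{T\in B(H): L^\bot TL=0\;\;\forall\, L\in \cl L\}.$$
A \textbf{nest} is a strongly closed, totally ordered set of projections containing $0$ and $I$. A \textbf{nest homomorphism} is an order preserving map between nests. We write $\xi\eta^*$ for the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$, and $\|\cdot\|_e$, $\|\cdot\|_2$ for the essential norm and the Hilbert--Schmidt norm.

A unital ring $R$ is \textbf{left primitive} if it has a faithful simple left module. Equivalently, some maximal left ideal of $R$ contains no nonzero two-sided ideal. Right primitivity is defined symmetrically. An ideal is left (right) primitive if the quotient by it is. The ring $R$ is \textbf{prime} if $aRb=0$ implies $a=0$ or $b=0$.

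Let $\N=\{1,2,\ldots\}$. A family of functions $\N\to\N$ is \textbf{dominating} if every function is eventually majorized by one of its members. The least cardinality of a dominating family is $\dd$. The least number of meagre sets covering the Baire space $\N^{\N}$ is $\cov$. If $\cl F$ is a filter on $\N$ and $p:\N\to\N$, then $p(\cl F)$ is the filter $\{C: p^{-1}(C)\in\cl F\}$.

\begin{definition}
\textbf{Filter dichotomy} is the following statement. For every proper filter $\cl F$ on $\N$ containing the cofinite sets, there is a finite-to-one map $p:\N\to\N$ such that $p(\cl F)$ is either the filter of cofinite sets or an ultrafilter.
\end{definition}

We shall use the following two results from set theory.

\begin{theorem}\label{set1} \cite{handbook}
We have $\aleph_1\leq\cov\leq\dd\leq 2^{\aleph_0}$. Martin's axiom implies $\cov=2^{\aleph_0}$.
\end{theorem}

\begin{theorem}\label{set2} \cite{blass1}, \cite{bl}, \cite{bs}; see also \cite[Sections 9 and 11]{handbook}.

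(i) If ZFC is consistent, then so is ZFC together with filter dichotomy and $2^{\aleph_0}=\aleph_2$.

(ii) Filter dichotomy implies that some nonprincipal ultrafilter on $\N$ has a base of cardinality less than $\dd$.
\end{theorem}

Filter dichotomy follows from the inequality $\mathfrak u<\mathfrak g$, which holds in Miller's model. Statement (ii) is the chain of implications from filter dichotomy to near coherence of filters to $\mathfrak u<\dd$.

\section{Graphs of nest homomorphisms}

We call a totally ordered set $\cl L$ of projections a \textbf{limit chain} if it contains an increasing sequence $(L_n)$ of projections different from $I$ which converges strongly to $I$. If $L\leq L'$ belong to $\cl L\cup\{0,I\}$, compression to $L'-L$ is multiplicative on $\Alg{\cl L}$. Also $L^\bot T=L^\bot TL^\bot$ for $T\in\Alg{\cl L}$. Hence
$$\cl I(\cl L)=\{T\in\Alg{\cl L}: \lim_n\|L_n^\bot T\|=0\}$$
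is a proper two-sided ideal. It does not depend on the sequence, because every element of $\cl L\setminus\{I\}$ lies below some $L_n$. If $\cl L$ is a nest, then $\cl I(\cl L)=\cl I_I^-$. We put
$$\cl D(\cl L)=\Alg{\cl L}/\cl I(\cl L).$$

\begin{lemma}\label{prime}
If $\cl L$ is a limit chain, then $\cl D(\cl L)$ is prime.
\end{lemma}
\noindent\textbf{Proof} Let $S,T\in\Alg{\cl L}\setminus\cl I(\cl L)$. Choose $c>0$ such that $\|L_n^\bot SL_n^\bot\|>c$ and $\|L_n^\bot TL_n^\bot\|>c$ for all $n$. The norm is strongly lower semicontinuous, so there are $n_1<n_2<\cdots$ such that the projections $E_k=L_{n_{k+1}}-L_{n_k}$ satisfy
$$\|E_kSE_k\|>c,\qquad \|E_kTE_k\|>c.$$
Choose unit vectors $\xi_k$ in the range of $E_{2k-1}$ and $\eta_k$ in the range of $E_{2k}$ with
$$\|E_{2k-1}S\xi_k\|>c,\qquad \|E_{2k}T^*\eta_k\|>c.$$
Since $\xi_k\eta_k^*=L_{n_{2k}}\xi_k\eta_k^*L_{n_{2k}}^\bot$, each $\xi_k\eta_k^*$ belongs to $\Alg{\cl L}$. So does the partial isometry $Z=\sum_k\xi_k\eta_k^*$. Put $F_k=E_{2k-1}+E_{2k}$. Then
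$$F_kSZTF_k=(F_kSF_k)(F_kZF_k)(F_kTF_k)=(F_kS\xi_k)(F_kT^*\eta_k)^*.$$
This operator has norm greater than $c^2$ for every $k$. Therefore $SZT\notin\cl I(\cl L)$. $\qquad\Box$

\begin{lemma}\label{corner}
Let $R$ be a unital prime ring and $e\in R$ be a nonzero idempotent. Then $R$ is left (resp. right) primitive if and only if $eRe$ is.
\end{lemma}
\noindent\textbf{Proof} It suffices to treat left primitivity. If $V$ is a faithful simple $R$-module, then $eV$ is a nonzero faithful $eRe$-module. It is simple, since $eRev=eRv=eV$ for $0\neq v\in eV$.

Conversely, let $\Lambda$ be a maximal left ideal of $eRe$ containing no nonzero two-sided ideal of $eRe$. The left ideal $R\Lambda+R(1-e)$ is proper, because
$$e\big(R\Lambda+R(1-e)\big)e=\Lambda.$$
Let $\Lambda'$ be a maximal left ideal of $R$ containing it. Then $e\notin\Lambda'$, so $\Lambda'\cap eRe=\Lambda$. If $J\subset\Lambda'$ is a two-sided ideal of $R$, then $eJe\subset\Lambda$ is a two-sided ideal of $eRe$, and hence it is zero. Thus $eRxRe=0$ for all $x\in J$. Primeness gives $J=0$. $\qquad\Box$

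\begin{theorem}\label{link}
Let $\cl M$, $\cl N$ be nests on $H$, $K$ respectively, both of which are limit chains. Let $\phi:\cl M\to\cl N$ be a surjective nest homomorphism such that $\phi(M)\neq I$ whenever $M\neq I$. Then $\cl D(\cl M)$ is left (resp. right) primitive if and only if $\cl D(\cl N)$ is.
\end{theorem}
\noindent\textbf{Proof} As in \cite[Theorem 2.1]{ele}, we form the graph
$$\cl L=\{M\oplus\phi(M): M\in\cl M\}.$$
It is totally ordered, and since $\phi$ is surjective,
$$\Alg{\cl L}=\begin{pmatrix}\Alg{\cl M}& X\\ Y&\Alg{\cl N}\end{pmatrix},$$
where
\begin{align*}
X&=\{x\in B(K,H): M^\bot x\phi(M)=0\;\;\forall\, M\in\cl M\},\\
Y&=\{y\in B(H,K): \phi(M)^\bot yM=0\;\;\forall\, M\in\cl M\}.
\end{align*}

Let $(M_n)\subset\cl M\setminus\{I\}$ increase to $I$. Every $N\in\cl N\setminus\{I\}$ is of the form $\phi(M)$ with $M\neq I$, so it lies below some $\phi(M_n)$. Therefore $\phi(M_n)$ increases to $I$, and $\cl L$ is a limit chain with $L_n=M_n\oplus\phi(M_n)$. For $b\in\Alg{\cl M}$ and $a\in\Alg{\cl N}$ we have
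$$\|L_n^\bot(b\oplus a)\|=\max\{\|M_n^\bot b\|,\ \|\phi(M_n)^\bot a\|\}.$$
Let $e$ be the class of $I\oplus 0$ in $R=\cl D(\cl L)$. The last formula shows that $e$ and $1-e$ are nonzero and that
$$eRe\cong\cl D(\cl M),\qquad (1-e)R(1-e)\cong\cl D(\cl N).$$
By Lemma \ref{prime}, $R$ is prime. Now apply Lemma \ref{corner} to $e$ and to $1-e$. $\qquad\Box$

\medskip

Let $(e_n)$ be the usual basis of $\ell^2=\ell^2(\N)$, let $P_n$ be the projection onto the span of $e_1,\ldots,e_n$, and let $P_0=0$. The nest $\cl P=\{P_n:n\geq0\}\cup\{I\}$ has algebra $\cl T$. We denote the Calkin algebra by $\cl Q$, the quotient map by $T\mapsto\dot T$, and the image of $\cl T$ in $\cl Q$ by $\cl A$.

If $T\in\cl T$, then $P_nT$ is a finite rank operator in $\cl T$ and $\|P_n^\bot T\|\to\|T\|_e$. So $\cl I(\cl P)$ is the set of compact operators in $\cl T$, and $\cl D(\cl P)$ is isometrically isomorphic to $\cl A$. In particular, $\cl A$ is closed in $\cl Q$.

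\begin{corollary}\label{reduce}
Let $\cl N$ be a nest on a separable Hilbert space $H$.

(i) A limit diagonal ideal $\cl I_N^-$ is left (resp. right) primitive if and only if $\cl A$ is left (resp. right) primitive.

(ii) A limit diagonal ideal $\cl I_N^+$ is left (resp. right) primitive if and only if $\cl A$ is right (resp. left) primitive.
\end{corollary}
\noindent\textbf{Proof} (i) Put $\cl M=\{M|_{NH}: M\in\cl N,\ M\leq N\}$. By separability there are projections $0=M_0<M_1<\cdots$ in $\cl M$ converging strongly to the identity of $NH$. Restriction to $NH$ is a homomorphism of $\Alg{\cl N}$ onto $\Alg{\cl M}$, and the inverse image of $\cl I(\cl M)$ is $\cl I_N^-$. Hence $\Alg{\cl N}/\cl I_N^-\cong\cl D(\cl M)$. Define $\phi:\cl M\to\cl P$ by
$$\phi(I)=I,\qquad \phi(M)=P_n\;\;\text{ if }\;M_n\leq M<M_{n+1},$$
and use Theorem \ref{link}.

(ii) Let $\cl N^\bot=\{M^\bot:M\in\cl N\}$. The adjoint map is a ring anti-isomorphism of $\Alg{\cl N}$ onto $\Alg{\cl N^\bot}$ which carries $\cl I_N^+$ onto $\cl I_{N^\bot}^-$. So (ii) follows from (i). $\qquad\Box$

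\section{Simple modules and the Calkin algebra}

In this section we work in ZFC. For $X\in B(\ell^2)$ we write $X_{nm}=\langle Xe_m,e_n\rangle$. Let $\Gamma$ be the set of strictly increasing functions $\N\to\N$, directed by the pointwise order. For $f\in\Gamma$ we define
$$J_f=\{X\in B(\ell^2): X_{nm}=0\text{ whenever }m<f(n)\},$$
and we denote by $\cl A_f$ the image of $J_f$ in $\cl Q$. Matrix multiplication shows that $J_f$ is a two-sided ideal of $\cl T$.

If $g:\N\to\N$ is injective, let $V_g$ be the isometry given by $V_ge_n=e_{g(n)}$. Then
\begin{equation}\label{shift}
V_g^*\in J_f\quad\text{whenever }g\geq f.
\end{equation}
Thus every $\cl A_f$ is a nonzero two-sided ideal of $\cl A$.

\begin{lemma}\label{absorb}
(i) If $f,g\in\Gamma$ and $f(n)\leq g(n)$ for all large $n$, then $\cl A_g\subset\cl A_f$. Consequently, for every sequence $(f_k)\subset\Gamma$ there is $g\in\Gamma$ with $\cl A_g\subset\bigcap_k\cl A_{f_k}$.

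(ii) For every $b\in\cl Q$ and $f\in\Gamma$ there is $g\in\Gamma$ such that $b\cl A_g\subset\cl A_f$ and $\cl A_gb\subset\cl A_f$.
\end{lemma}
\noindent\textbf{Proof} (i) If $f(n)\leq g(n)$ for $n>r$, then $P_r^\bot J_g\subset J_f$. For the second assertion take $g(n)=\max_{k\leq n}f_k(n)$.

(ii) Let $b=\dot S$. Choose $h\in\Gamma$ with $\sum_m\|P_{h(m)}^\bot Se_m\|^2<\infty$. After changing $S$ by a Hilbert--Schmidt operator, we may assume that $S_{km}=0$ whenever $k>h(m)$. Put $g=\max\{h\circ f,\,f\circ h\}$ and let $X\in J_g$.

If $X_{nk}S_{km}\neq0$, then $h(f(n))\leq g(n)\leq k\leq h(m)$, so $m\geq f(n)$. If $S_{nk}X_{km}\neq0$, then $m\geq g(k)\geq f(h(k))\geq f(n)$. Hence $XS$ and $SX$ belong to $J_f$. $\qquad\Box$

\medskip

We regard states of $\cl Q$ as normal states of the von Neumann algebra $\cl Q^{**}$. The weak* closures below are taken in $\cl Q^{**}$.

\begin{lemma}\label{central}
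There is a central projection $z\in\cl Q^{**}$ such that:

(i) $z\cl Q^{**}\subset\wcl{\cl A}$;

(ii) a state $\omega$ of $\cl Q$ satisfies $\omega(z)>0$ if and only if $\omega(\cl A_f)\neq\{0\}$ for all $f\in\Gamma$.
\end{lemma}
\noindent\textbf{Proof} Put $\cl J=\bigcap_{f\in\Gamma}\wcl{\cl A_f}$. By Lemma \ref{absorb}(ii), $b\cl J\subset\cl J$ and $\cl Jb\subset\cl J$ for all $b\in\cl Q$. Multiplication is separately weak* continuous, so $\cl J$ is a weak* closed two-sided ideal of $\cl Q^{**}$. Therefore $\cl J=z\cl Q^{**}$ for a central projection $z$. This gives (i). Also, if $\omega$ vanishes on some $\cl A_f$, then $\omega(z)=0$.

Suppose that $\omega$ vanishes on no $\cl A_f$, and let
$$\delta=\inf_{f\in\Gamma}\|\omega|_{\cl A_f}\|.$$
Applying Lemma \ref{absorb}(i) to a minimizing sequence, we see that the infimum is attained. Hence $\delta>0$. For each $f$ choose a contraction $x_f\in\cl A_f$ with $\mathrm{Re}\,\omega(x_f)\geq\delta/2$. Let $x$ be a weak* cluster point of the net $(x_f)_{f\in\Gamma}$. Since $x_g\in\cl A_f$ for $g\geq f$, we have $x\in\cl J$. Thus $\omega(zx)=\omega(x)\neq0$, which implies $\omega(z)>0$. $\qquad\Box$

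\begin{theorem}\label{equiv}
The following are equivalent:

(i) $\cl A$ is left primitive.

(ii) $\cl A$ is right primitive.

(iii) There is a pure state $\rho$ of $\cl Q$ such that $\rho(\cl A_f)\neq\{0\}$ for all $f\in\Gamma$.

(iv) There is an irreducible $*$-representation $\pi$ of $\cl Q$ such that $\pi(\cl A)$ is algebraically irreducible.

\noindent Moreover, every faithful simple left $\cl A$-module is isomorphic to the space of a representation as in (iv).
\end{theorem}
\noindent\textbf{Proof}

(i)$\Rightarrow$(iii):

Let $\Lambda$ be a maximal left ideal of $\cl A$ containing no nonzero two-sided ideal. Then $\Lambda+\cl A_f=\cl A$ for every $f$. Consequently,
\begin{equation}\label{comax}
\text{a state which vanishes on }\Lambda\text{ vanishes on no }\cl A_f.
\end{equation}
No element of $\Lambda$ is invertible in the Banach algebra $\cl A$, so $\mathrm{dist}(1,\Lambda)=1$. By the Hahn--Banach theorem there is a state $\omega$ of $\cl Q$ vanishing on $\Lambda$. By (\ref{comax}) and Lemma \ref{central}, $\omega(z)>0$.

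Let $y\in\Lambda$. The normal functional $x\mapsto\omega(xy)$ vanishes on $\cl A$, and therefore on $z\cl Q^{**}$. In particular, $\omega(zy^*y)=0$. So the state $\omega(z\,\cdot)/\omega(z)$ belongs to the set of states $\rho$ of $\cl Q$ satisfying
\begin{equation}\label{kernel}
\rho(y^*y)=0\;\;\forall\, y\in\Lambda.
\end{equation}
This set is a weak* closed face of the state space. By the Krein--Milman theorem it contains a pure state $\rho$. The Cauchy--Schwarz inequality gives $\rho(\Lambda)=\{0\}$, and (iii) follows from (\ref{comax}).

\medskip
(ii)$\Rightarrow$(iii):

Repeat the argument with a maximal right ideal $\Lambda$, the functionals $x\mapsto\omega(yx)$, and $yy^*$ in place of $y^*y$.

\medskip
(iii)$\Rightarrow$(iv) and (ii):

Let $\pi$ be the GNS representation of $\rho$ on $H_\rho$, extended normally to $\cl Q^{**}$. It maps $\cl Q^{**}$ onto $B(H_\rho)$. By Lemma \ref{central}, $\rho(z)>0$, so the central projection $\pi(z)$ is $I$. Thus $\pi$ maps the unit ball of $z\cl Q^{**}$ onto the unit ball of $B(H_\rho)$. By Lemma \ref{central}(i) and Goldstine's theorem, $\pi(\mathrm{Ball}(\cl A))$ is dense in the unit ball of $B(H_\rho)$ in the weak operator topology.

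Let $\xi\in H_\rho$ be a unit vector. The convex sets $\pi(\mathrm{Ball}(\cl A))\xi$ and $\pi(\mathrm{Ball}(\cl A))^*\xi$ are weakly dense, hence norm dense, in the unit ball of $H_\rho$. Since $\cl A$ is complete, successive approximation as in the open mapping theorem gives
$$\pi(\cl A)\xi=H_\rho,\qquad \pi(\cl A)^*\xi=H_\rho.$$
The first equality proves (iv). The second shows that the dual space of $H_\rho$ is a simple right $\cl A$-module under the action $\psi\cdot a=\psi\circ\pi(a)$. This module is faithful because $\cl Q$ is simple.

\medskip
(iv)$\Rightarrow$(i):

Again, $\pi$ is faithful because $\cl Q$ is simple.

\medskip
Finally, a faithful simple left module is of the form $\cl A/\Lambda$ with $\Lambda$ as in the first part of the proof. Let $\rho$ be the pure state found there and $\xi_\rho$ be its cyclic vector. By (\ref{kernel}), $a+\Lambda\mapsto\pi(a)\xi_\rho$ is a well defined nonzero module map from $\cl A/\Lambda$ to $H_\rho$. Both modules are simple, so it is an isomorphism. $\qquad\Box$

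\section{Pure states and filters}

In this section we decide condition (iii) of Theorem \ref{equiv} under each of two axioms. We identify the states of $\cl Q$ with the states of $B(\ell^2)$ which vanish on the compact operators.

\begin{theorem}\label{positive}
If $\cov=\dd$, there is a pure state of $\cl Q$ which vanishes on no $\cl A_f$.
\end{theorem}
\noindent\textbf{Proof} Fix a dominating family $\{f_\alpha:\alpha<\dd\}\subset\Gamma$. We shall choose injections $g_\alpha:\N\to\N$ with $g_\alpha\geq f_\alpha$ by recursion. Let $F$ be a finite set of ordinals $\beta$ for which $g_\beta$ has been chosen, and let $m\in\N$. We call $S\subset\N$ an {\em $(F,m)$-set} if
$$|S|=m^{|F|}\quad\text{and}\quad |g_\beta(S)\cap S|\geq\Big(1-\frac1m\Big)|S|\;\;\forall\,\beta\in F.$$
We require of every such $F$ that
\begin{equation}\label{folner}
\text{for all }m,r\in\N\text{ there is an }(F,m)\text{-set }S\text{ with }\min S>r.
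\end{equation}
For $F=\emptyset$, singletons will do.

Suppose that $g_\beta$ has been chosen for $\beta<\alpha$ and that (\ref{folner}) holds for all finite $F\subset\alpha$. Let $G$ be the set of injections $g\geq f_\alpha$, with the topology of pointwise convergence. It is the set of branches of a countable tree in which every node has infinitely many immediate successors, so it is homeomorphic to $\N^{\N}$. For finite $F\subset\alpha$ and $m,r\in\N$, let $G(F,m,r)$ be the set of $g\in G$ for which the choice $g_\alpha=g$ produces an $(F\cup\{\alpha\},m)$-set $S$ with $\min S>r$. This set is open. We claim that it is dense.

Let $u\in G$ and $k\in\N$. By (\ref{folner}) there are $(F,m)$-sets $S_1,\ldots,S_m$ with
$$\min S_1>\max\{r,k,u(1),\ldots,u(k)\},\qquad \min S_{i+1}>f_\alpha(\max S_i).$$
They are disjoint and have the same cardinality. Let $g$ agree with $u$ on $\{1,\ldots,k\}$ and map $S_i$ bijectively onto $S_{i+1}$ for $i<m$. This is a finite partial injection which majorizes $f_\alpha$ on its domain, so it extends to an element $g$ of $G$. Put $S=S_1\cup\cdots\cup S_m$. Then $|S|=m^{|F|+1}$ and
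$$g(S)\cap S\supset S_2\cup\cdots\cup S_m,\qquad g_\beta(S)\cap S\supset\bigcup_{i=1}^m\big(g_\beta(S_i)\cap S_i\big)\quad(\beta\in F).$$
Hence $g\in G(F,m,r)$, and the claim is proved.

There are at most $\max\{|\alpha|,\aleph_0\}<\cov$ sets $G(F,m,r)$. So they have a common point, which we take as $g_\alpha$. This completes the recursion.

For each finite $F\subset\dd$ and $m\in\N$, choose an $(F,m)$-set $S$ with $\min S>m$ and put $\xi_{F,m}=|S|^{-1/2}\sum_{n\in S}e_n$. Then
$$P_m\xi_{F,m}=0,\qquad \langle V_{g_\beta}\xi_{F,m},\xi_{F,m}\rangle\geq1-\frac1m\;\;\forall\,\beta\in F.$$
A weak* cluster point of the net of corresponding vector states vanishes on the compact operators and takes the value $1$ at every $V_{g_\alpha}$. Since the $V_{g_\alpha}$ are contractions, the states of $\cl Q$ with this property form a weak* closed face. Let $\rho$ be a pure state in this face.

If $f\in\Gamma$, some $f_\alpha$ eventually majorizes $f$. By (\ref{shift}) and Lemma \ref{absorb}(i), $\dot V_{g_\alpha}^*\in\cl A_f$. As $\rho(\dot V_{g_\alpha}^*)=1$, the proof is complete. $\qquad\Box$

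\medskip

For the opposite result we need two lemmas. If $B\subset\N$, let $P_B$ be the projection onto the closed span of $\{e_n:n\in B\}$. When a finite-to-one map $p:\N\to\N$ is given, we write
$$E_C=P_{p^{-1}(C)}\quad(C\subset\N),\qquad E_k=E_{\{k\}}\quad(k\in\N).$$
The projections $E_k$ have finite rank and their sum is $I$.

\begin{lemma}\label{concentrate}
Assume filter dichotomy, and let $\omega$ be a state of $\cl Q$. There exist a finite-to-one map $p:\N\to\N$, an ultrafilter $\cl U$ on $\N$ and positive numbers $s_k\to0$ such that
\begin{equation}\label{conc}
\omega(E_C)=1\quad\text{and}\quad\sum_{k\in C}s_k^2=\infty\qquad\forall\, C\in\cl U.
\end{equation}
\end{lemma}
\noindent\textbf{Proof} By Theorem \ref{set2}(ii) there is a nonprincipal ultrafilter $\cl W$ with a base of cardinality less than $\dd$. Let $\delta_{\cl W}$ be the associated two-valued measure, and put
$$\mu(B)=\tfrac12\big(\omega(P_B)+\delta_{\cl W}(B)\big),\qquad \cl F=\{B\subset\N:\mu(B)=1\}.$$
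Then $\mu$ is a finitely additive probability measure vanishing on finite sets, and $\cl F$ is a proper filter containing the cofinite sets. Let $p$ be given by filter dichotomy for $\cl F$.

Take an uncountable family of infinite subsets of $\N$ with pairwise finite intersections. The measure $C\mapsto\mu(p^{-1}(C))$ vanishes on finite sets, so it is positive on at most countably many members of the family. The complement of any other member belongs to $p(\cl F)$ and is not cofinite. Therefore $\cl U=p(\cl F)$ is an ultrafilter. By the definition of $\cl F$, we have $\omega(E_C)=1$ for all $C\in\cl U$.

Since $\cl U\subset p(\cl W)$, these two ultrafilters are equal. The images under $p$ of a base of $\cl W$ thus form a base $\cl B$ of $\cl U$, which consists of infinite sets and has cardinality less than $\dd$. For $B\in\cl B$, let $u_B(n)$ be the $n^3$-th element of $B$. The functions $u_B$ do not form a dominating family. So there is $h\in\Gamma$ such that, for every $B\in\cl B$, we have $h(n)>u_B(n)$ for infinitely many $n$.

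Put $s_k=1/n$, where $n$ is least with $k\leq h(n)$. Then $s_k\to0$. If $h(n)>u_B(n)$, at least $n^3$ elements $k$ of $B$ satisfy $s_k\geq1/n$, so $\sum_{k\in B}s_k^2\geq n$. Hence this sum is infinite for all $B\in\cl B$, and therefore for all members of $\cl U$. $\qquad\Box$

\begin{lemma}\label{pave}
Let $\omega$ be a state of $\cl Q$, and suppose that $p$, $\cl U$ and $(s_k)$ satisfy (\ref{conc}). If $X\in B(\ell^2)$ and $\sum_ks_k\|XE_k\|_2^2<\infty$, then $\omega(X^*X)=0$.
\end{lemma}
\noindent\textbf{Proof} Put
$$a_k=XE_kX^*,\qquad t_k=\mathrm{tr}(a_k)=\|XE_k\|_2^2,\qquad C_0=\{k:t_k\leq s_k\}.$$
We have $\sum_{k\notin C_0}s_k^2\leq\sum_ks_kt_k<\infty$. By (\ref{conc}) the complement of $C_0$ is not in $\cl U$, so $C_0\in\cl U$. Also,
$$\sigma=\sum_{k\in C_0}\|a_k\|_2^2\leq\sum_{k\in C_0}t_k^2\leq\sum_ks_kt_k<\infty.$$

Let $C\in\cl U$ be a subset of $C_0$. By the parallelogram law we can choose signs $\varepsilon_k=\pm1$, $k\in C$, one after the other, so that
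$$\Big\|\sum_{k\in C,\ k\leq n}\varepsilon_ka_k\Big\|_2^2\leq\sum_{k\in C,\ k\leq n}\|a_k\|_2^2\leq\sigma\qquad\forall\, n.$$
Let $C_\pm=\{k\in C:\varepsilon_k=\pm1\}$. The sums on the left converge strongly to $XE_{C_+}X^*-XE_{C_-}X^*$, which is therefore a Hilbert--Schmidt operator. It follows that both $XE_{C_+}X^*$ and $XE_{C_-}X^*$ are compact perturbations of $\frac12XE_CX^*$. One of the sets $C_\pm$ belongs to $\cl U$.

Starting from $C_0$ and repeating this step, we obtain sets $C_r\in\cl U$ with $\|XE_{C_r}X^*\|_e\leq2^{-r}\|X\|^2$. Since $\omega(E_{C_r})=1$,
$$\omega(X^*X)=\omega(E_{C_r}X^*XE_{C_r})\leq\|XE_{C_r}\|_e^2=\|XE_{C_r}X^*\|_e\leq2^{-r}\|X\|^2.$$
Let $r\to\infty$. $\qquad\Box$

\begin{theorem}\label{negative}
Assume filter dichotomy. For every state $\omega$ of $\cl Q$ there is $f\in\Gamma$ such that $\omega(x^*x)=0$ for all $x\in\cl A_f$. In particular, $\omega$ vanishes on $\cl A_f$.
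\end{theorem}
\noindent\textbf{Proof} Take $p$, $\cl U$ and $(s_k)$ from Lemma \ref{concentrate}. As $p$ is finite-to-one, $s_{p(m)}\to0$. Choose $f\in\Gamma$ such that $s_{p(m)}\leq2^{-n}$ whenever $m\geq f(n)$. If $X\in J_f$, then
$$\sum_ks_k\|XE_k\|_2^2=\sum_n\sum_{m\geq f(n)}s_{p(m)}|X_{nm}|^2\leq\sum_n2^{-n}\|X^*e_n\|^2\leq\|X\|^2.$$
Lemma \ref{pave} gives $\omega(X^*X)=0$. The last assertion follows from the Cauchy--Schwarz inequality. $\qquad\Box$

\medskip

We can now answer Lance's question.

\begin{theorem}\label{main}
Let $\cl I$ be a limit diagonal ideal of a nest algebra acting on a separable Hilbert space.

(i) $\cl I$ is left primitive if and only if it is right primitive, if and only if the equivalent conditions of Theorem \ref{equiv} hold.

(ii) If $\cov=\dd$, then $\cl I$ is left and right primitive.

(iii) If filter dichotomy holds, then $\cl I$ is neither left nor right primitive.

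\noindent If ZFC is consistent, then the primitivity of the limit diagonal ideals is independent of ZFC, and also of ZFC together with $2^{\aleph_0}=\aleph_2$.
\end{theorem}
\noindent\textbf{Proof} Statement (i) follows from Corollary \ref{reduce} and Theorem \ref{equiv}. Statements (ii) and (iii) then follow from Theorems \ref{positive} and \ref{negative} respectively. Martin's axiom is consistent with $2^{\aleph_0}=\aleph_2$, and by Theorem \ref{set1} it implies $\cov=\dd$. Filter dichotomy is consistent with $2^{\aleph_0}=\aleph_2$ by Theorem \ref{set2}(i). $\qquad\Box$

\section{Examples}

\begin{example}
Let $\cl N$ be a continuous nest on a separable Hilbert space, for instance the Volterra nest. All of its diagonal ideals are limit diagonal ideals. Under Martin's axiom, Ringrose's theorem therefore expresses the radical of $\Alg{\cl N}$ as an intersection of explicitly given primitive ideals. Under filter dichotomy, none of the ideals in this intersection is primitive.
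\end{example}

The next example shows that the failure of primitivity is not caused by a radical.

\begin{example}\label{semisimple}
In ZFC the Banach algebra $\cl A$ is prime and semisimple, although its primitivity is undecidable. Primeness is Lemma \ref{prime}. For semisimplicity we show that every nonzero ideal of $\cl A$ contains some $\dot V_f^*$, $f\in\Gamma$. This suffices, since all powers of $\dot V_f^*$ have norm one.

Let $T\in\cl T$ with $\|T\|_e>c>0$. As in Lemma \ref{prime}, there are finite intervals $I_1<I_2<\cdots$ of $\N$ and unit vectors $\xi_j,\eta_j$ supported in $I_j$ with $\lambda_j=\langle T\xi_j,\eta_j\rangle>c$. Both sequences are weakly null. Passing to a subsequence, we may assume that $|\langle T\xi_j,\eta_i\rangle|\leq2^{-i-j}$ for $i\neq j$. Put
$$f(j)=\max I_j,\qquad Y=\sum_j\lambda_j^{-1}e_j\eta_j^*,\qquad Z=\sum_j\xi_je_{f(j)}^*.$$
Then $Y,Z\in\cl T$, and $YTZ-V_f^*$ is a Hilbert--Schmidt operator. So $\dot V_f^*$ lies in the ideal generated by $\dot T$.
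\end{example}

\begin{example}
Consider the statement that, for every $*$-representation $\pi$ of the Calkin algebra on a nonzero Hilbert space, the algebra $\pi(\cl A)$ has a nontrivial closed invariant subspace. This statement is also independent of ZFC. If $\cov=\dd$, it is false by Theorems \ref{equiv} and \ref{positive}.

Assume filter dichotomy. We may suppose that $\pi$ is unital. Apply Theorem \ref{negative} to the state defined by a unit vector $\xi$, and let $f$ be the resulting function. The closed subspace
$$\{\eta:\pi(\cl A_f)\eta=\{0\}\}$$
contains $\xi$. It is invariant under $\pi(\cl A)$ because $\cl A_f$ is an ideal, and it is proper because $\pi(\dot V_f^*)$ is a coisometry.
\end{example}

\end{document}
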